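# A sharp spectral criterion for global well-posedness of the one-dimensional hydrodynamic Gross–Pitaevskii equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wegner proved that the hydrodynamic Gross–Pitaevskii equations on the line are globally well-posed in $(1+H^s)\times H^{s-1}$ for $s\ge1$ and energy below $4/3$. We extend this to the optimal range $s>1/2$. We also replace the energy condition by the positivity of a conserved spectral quantity $\Gamma$, which bounds $\sqrt\rho$ from below. The set $\{\Gamma>0\}$ is open, contains all data of energy below $4/3$, and contains explicit data of arbitrarily large energy. The lower bound is optimal on every finite-energy isospectral class.

## 1. Introduction

The Madelung transform $q=\sqrt\rho\,e^{i\phi}\mapsto(\rho,v)=(\rho,\phi_x)$ turns zero-free solutions of
$$iq_t+q_{xx}=2(|q|^2-1)q \tag{GP}$$
into solutions of
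$$\rho_t+2(\rho v)_x=0,\qquad v_t+(v^2)_x+2\rho_x=(a_{xx}+a_x^2)_x,\qquad a=\tfrac12\log\rho. \tag{hGP}$$
For $s>1/2$ let $\mathcal Y^s=(1+H^s(\mathbb R;\mathbb R))\times H^{s-1}(\mathbb R;\mathbb R)$, and let $\mathcal Y^s_+$ be the open subset where $\rho>0$. Put
$$E(q)=\frac12\int|q_x|^2+(|q|^2-1)^2\,dx,\qquad b(\delta)=\frac43-2\delta+\frac23\delta^3 .$$
The function $b$ decreases on $[0,1]$ and increases on $[1,\infty)$.

A *solution* of (hGP) on an open interval $I$ is a distributional solution $(\rho,v)\in C(I;\mathcal Y^s_+)$ with $\rho_x,v\in L^2_{\rm loc}(I\times\mathbb R)$. The last condition gives meaning to $v^2$ and $a_x^2$, and is automatic for $s\ge1$.

### Previous results

Well-posedness up to the appearance of vacuum, at integer $s\ge1$, is in [M, BGS]. The best general global theorem known to me is Wegner's [W, Theorem 1.9], based on the work of Koch and Liao [KL]. It gives global well-posedness for $s\ge1$ if $E<4/3$, or if a lower-order energy is small. For $E<4/3$ the density satisfies $\sqrt\rho\ge\delta$, where $\delta\in(0,1]$ solves $b(\delta)=E$. The range $1/2<s<1$ is left open in [W, Remark 1.12].

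At larger energy, vacuum has been excluded in special regimes:

- forward in time, near well-separated ordered chains of solitons [BGS];
- on long finite time intervals, for long waves [BDS];
- on bounded sets at large times, for localized data without solitons [LX].

The works [AMZ, HSW] allow vacuum and use the variable $\sqrt\rho\,v$. They do not give global control of $v$.

### New results

Associate to $(\rho,v)$ the function $q=\sqrt\rho e^{i\phi}$ and the Dirac operator
$$L_q=\begin{pmatrix}i\partial_x&q\\ \bar q&-i\partial_x\end{pmatrix}.$$
Its essential spectrum is $\{|\lambda|\ge1\}$. Let $\ell\in(0,2]$ be the length of its longest spectral gap. Let $r(\lambda)\in[0,1]$ be the modulus of its reflection coefficient, which is defined without decay assumptions in (2.4). Set
$$\Lambda=1+\frac1\pi\int_{|\lambda|>1}\arcsin r(\lambda)\,d\lambda,\qquad \Gamma=\ell-\Lambda .$$
These quantities do not depend on the additive constant in $\phi$.

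**Theorem A.** *Let $s>1/2$.*

1. *Each datum in $\mathcal Y^s_+$ has a unique maximal solution of (hGP). At a finite endpoint of its lifespan, $\inf_x\rho\to0$. If $J$ is a compact subinterval of the lifespan, the solution map into $C(J;\mathcal Y^s)$ is defined and continuous near the datum. The spectrum of $L_q$ and the function $r$ are conserved.*
2. *The set $\mathcal G^s=\{(\rho,v)\in\mathcal Y^s_+:\Gamma>0\}$ is open. For data in $\mathcal G^s$ the solution is global, is bounded in $\mathcal Y^s$, and satisfies*
$$\Gamma\le\sqrt{\rho(t,x)}\le\Lambda\qquad\text{for all }(t,x)\in\mathbb R^2 .$$
3. *If $E<4/3$, then $0<\Gamma\le1$ and $b(\Gamma)\le E$.*

Part 3 recovers Wegner's threshold and his density bound. The next theorem gives conditions that involve no spectral data. Write $R_\pm=\sqrt\rho\pm v/2$.

**Theorem B.**

1. *Let $(\rho,v)\in\mathcal Y^1_+$ with $v\in L^\infty$, and put $\ell_0=\operatorname{ess\,inf}R_++\operatorname{ess\,inf}R_-$. If $\ell_0>1$ and $E<b(\ell_0)$, then $\Gamma>0$.*
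2. *Let $\rho>0$ and $\rho-1,v\in C_c^\infty$. The data $(\rho,v)(\varepsilon x)$ satisfy*
$$\liminf_{\varepsilon\to0}\Gamma\ge\min R_++\min R_--\tfrac12(\max R_++\max R_-).$$

For $v=0$ and $\rho\ge1$, part 1 gives the threshold $b(2)=8/3$. For $v=0$, part 2 shows that a sufficiently slowly varying profile with $\max\rho<4\min\rho$ never forms vacuum. Nonconstant profiles of this kind have energy of order $1/\varepsilon$.

Call two potentials *isospectral* if they have the same spectrum and the same $r$.

**Theorem C.**

1. *Let $E(q)<\infty$. As $\tilde q$ ranges over the finite-energy potentials isospectral to $q$,*
$$\inf|\tilde q(0)|=\max(\Gamma,0),\qquad\sup|\tilde q(0)|=\Lambda .$$
2. *For each $\varepsilon>0$ there is a datum in $\bigcap_s\mathcal Y^s_+$ with $\|\rho_0-1\|_{H^{1/2}\cap L^\infty}+\|v_0\|_{H^{-1/2}}<\varepsilon$ whose solution reaches vacuum at a time in $(0,\varepsilon)$.*

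Thus the spectrum and $r$ imply no better density bounds, and Theorem A fails for $s\le1/2$. We do not claim that every individual solution with $\Gamma\le0$ forms vacuum.

**Sources of the methods.** The pointwise bound uses the Krein-function trace formula and its relation to the reflection coefficient, as in [GS, GHS]. Amplitude bounds for finite-gap and reflectionless potentials are in [BT, R2], and generalized reflection coefficients are studied in [R1]. The energy identity of Section 4 is classical for rapidly converging potentials [FT] and is closely related to the energies of [KL]. Our proof of it follows the step-by-step method of [KS].

## 2. Preliminaries

### Function spaces

For $s>1/2$, let $\mathcal X^s$ consist of the functions $q=e^{i\psi}(1+u)$ with $\psi$ real, $\psi'\in H^\infty=\bigcap_kH^k$, and $u\in H^s$. We say that $q_n\to q$ in $\mathcal X^s$ if there are such representations with $\psi_n(0)\to\psi(0)$, $\psi_n'\to\psi'$ in $H^\infty$, and $u_n\to u$ in $H^s$. Multiplication by $e^{\pm i\psi_n}$ then converges strongly on $H^s$.

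Let $\Pi$ be a smooth, even frequency cutoff equal to one near the origin. We lift $(\rho,v)\in\mathcal Y_+^s$ to $\mathcal X^s$ by
$$\psi=\int_0^x\Pi v,\qquad 1+u=\sqrt\rho\,\exp\big(i\partial_x^{-1}(1-\Pi)v\big).$$
Conversely, a zero-free $q\in\mathcal X^s$ has $\rho=|1+u|^2$ and $v=\psi'+\operatorname{Im}(u'/(1+u))$. Both maps are continuous, by the standard composition estimates in $H^s$ and the product estimate $H^s\cdot H^{s-1}\subset H^{s-1}$.

A finite-energy function satisfies $|q|\to1$ at infinity, so it differs from a zero-free one by a compactly supported $H^1$ function. Hence $\mathcal X^1=\{E<\infty\}$.

For Lipschitz real $\psi$ and $D=\operatorname{diag}(e^{i\psi/2},e^{-i\psi/2})$,
$$D^*L_qD=L_{e^{-i\psi}q}-\psi'/2. \tag{2.1}$$
By Weyl's theorem, $\sigma_{\rm ess}(L_q)=\{|\lambda|\ge1\}$ for $q\in\mathcal X^s$.

### Schur functions

We use standard Weyl–Titchmarsh theory [CG, We]. Let $q\in L^\infty$ or $q\in L^2$. For $\lambda\in\mathbb C_+$, the equation $L_q\Psi=\lambda\Psi$, that is,
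$$\Psi'=\mathcal U\Psi,\qquad\mathcal U=\begin{pmatrix}-i\lambda&iq\\-i\bar q&i\lambda\end{pmatrix},$$
has nonzero solutions $\Psi^\pm\in L^2(\mathbb R_\pm)$, unique up to scalars. Put $f_+=\Psi_1^+/\Psi_2^+$ and $f_-=\Psi_2^-/\Psi_1^-$. These functions are holomorphic in $\lambda$ and solve
$$f_+'=-2i\lambda f_++iq+i\bar qf_+^2,\qquad f_-'=2i\lambda f_--i\bar q-iqf_-^2. \tag{2.2}$$
The identity $(|\Psi_2|^2-|\Psi_1|^2)'=-2\operatorname{Im}\lambda\,|\Psi|^2$ shows that $|f_\pm|<1$, and that $f_\pm$ are the only solutions of (2.2) on $\mathbb R$ with values in the closed unit disc. Replacing $q(x)$ by $\bar q(-x)$ interchanges $f_+(0,\cdot)$ and $f_-(0,\cdot)$.

Put $z=\sqrt{\lambda^2-1}\in\mathbb C_+$ and $\zeta=\lambda-z$. For $q\equiv c$ with $|c|=1$, we have $f_+=c\zeta$ and $f_-=\bar c\zeta$.

For $\kappa>0$, the function $g=if_+(\cdot,i\kappa)$ satisfies
$$g'=2\kappa g-q+\bar qg^2,\qquad g(x)=\int_0^\infty e^{-2\kappa t}(q-\bar qg^2)(x+t)\,dt. \tag{2.3}$$
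Hence $|g|\le\|q\|_\infty/\kappa$, respectively $|g|\le\|q\|_2/\sqrt\kappa$. It follows that $2\lambda f_+\to q(x)$ and $2\lambda f_-\to\bar q(x)$ as $\lambda\to i\infty$, at every Lebesgue point $x$.

Let $\mathsf d(w_1,w_2)=|w_1-w_2|/|1-w_1\bar w_2|$ be the pseudohyperbolic metric. Using boundary values, define for almost every real $\lambda$
$$r=\mathsf d(f_+,\bar f_-),\qquad\text{so that}\qquad1-r^2=\frac{(1-|f_+|^2)(1-|f_-|^2)}{|1-f_+f_-|^2}. \tag{2.4}$$
We need three facts.

**(W1)** If $q_n\to q$ weak-$*$ in $L^\infty$, then $f_\pm[q_n]\to f_\pm[q]$ pointwise. This follows from Arzelà–Ascoli in (2.2) and the uniqueness of disc-valued solutions.

**(W2)** For bounded $q$, an open real interval is free of essential spectrum if and only if both $f_\pm(x,\cdot)$ extend holomorphically across it with modulus one. The spectrum in that interval then consists of the zeros of $1-f_+f_-$. These are simple zeros and simple eigenvalues. This is the usual description of the spectrum by the Weyl functions $i(1+f_\pm)/(1-f_\pm)$.

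**(W3)** Let $T(\lambda)$ be entire, with values in $SU(1,1)$ for real $\lambda$. If the pairs $(f_+,1/f_-)$ of two potentials are related by the Möbius action of $T$, the potentials have the same $r$. Indeed, for real $\lambda$ the same disc automorphism acts on $f_+$ and $\bar f_-$. If the potentials are bounded, they also have the same spectrum, by (W2).

Applying (W3) to the transfer matrix shows that $r$ is independent of $x$. By (W2), $r=1$ almost everywhere on $(-1,1)$ when $q\in\mathcal X^s$. We may therefore extend the definition of $\Lambda$ to all $q$ in $L^2$ or $L^\infty$ by
$$\beta=\arcsin r,\qquad\Lambda=\frac1\pi\int_{\mathbb R}\beta .$$

## 3. The pointwise bound

**Proposition 3.1.** *Let $q\in L^2$ or $q\in L^\infty$, with $\Lambda<\infty$. Then $|q|\le\Lambda$ at every Lebesgue point. If $q\in\mathcal X^s$, then also $|q|\ge\ell-\Lambda$.*

*Proof.* Fix a Lebesgue point $x$. For $|\omega|=1$ put
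$$F_+=\frac{1+\omega f_+}{1-\omega f_+},\quad F_-=\frac{1+\bar\omega f_-}{1-\bar\omega f_-},\quad H=\frac{F_++F_-}2=\frac{1-f_+f_-}{(1-\omega f_+)(1-\bar\omega f_-)} .$$
Then $\operatorname{Re}H>0$ on $\mathbb C_+$. Let $\gamma\in[-\pi/2,\pi/2]$ be the boundary value of $\arg H$. We have
$$r=\frac{|F_+-\bar F_-|}{|F_++F_-|}\ge\frac{|\operatorname{Im}H|}{|H|}=|\sin\gamma|, \tag{3.1}$$
so $|\gamma|\le\beta$. Since $\arg H$ is bounded and $H(i\infty)=1$,
$$\log H(\lambda)=\frac1\pi\int\frac{\gamma(t)}{t-\lambda}\,dt. \tag{3.2}$$
Multiplying by $\lambda$ and letting $\lambda\to i\infty$ gives $\operatorname{Re}(\omega q(x))=-\frac1\pi\int\gamma$. As $\omega$ is arbitrary, $|q(x)|\le\Lambda$.

For the lower bound, let $(\lambda_-,\lambda_+)$ be a longest gap. Take $\mu$ in it and choose $\omega=\overline{f_+(x,\mu)}$. The function $i/H$ maps $\mathbb C_+$ to itself. By (W2) it is holomorphic and real on the gap, hence strictly increasing there. It vanishes at $\mu$, so $\gamma=\beta=\pi/2$ on $(\mu,\lambda_+)$. Therefore
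$$|q(x)|\ge\frac1\pi\int(\gamma+\beta)-\Lambda\ge\lambda_+-\mu-\Lambda .$$
Let $\mu\downarrow\lambda_-$. ∎

## 4. A sum rule

Let $\mathcal B$ be the set of bounded $q$ for which $L_q$ has no essential spectrum in $(-1,1)$, and let $\lambda_j$ be the eigenvalues in that interval. Put $w(\lambda)=|\lambda|\,|\lambda^2-1|^{1/2}$ and
$$N_q(\lambda)=\begin{cases}-\frac1\pi\log(1-r^2),&|\lambda|>1,\\ 2\,\#\{j:0\le\lambda_j<\lambda\},&0<\lambda<1,\\ 2\,\#\{j:\lambda<\lambda_j<0\},&-1<\lambda<0,\end{cases}\qquad S_\kappa(q)=\int\frac{wN_q}{\lambda^2+\kappa^2}\,d\lambda .$$
As $\kappa\to\infty$, the quantity $2\kappa^2S_\kappa(q)$ increases to
$$S(q)=\frac43\sum_j(1-\lambda_j^2)^{3/2}+\frac2\pi\int_{|\lambda|>1}w\log\frac1{1-r^2}\,d\lambda. \tag{4.1}$$

**Proposition 4.1.**

(a) *For every $q\in\mathcal B$, $E(q)=S(q)$ in $[0,\infty]$.*

(b) *Let $1/2<s\le1$, $q=e^{i\psi}(1+u)\in\mathcal X^s$, and $M\ge1+\|u\|_\infty$. For $\kappa\ge2M$,*
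$$S_\kappa(q)\le CM^2\kappa^{-2s}\big(\|\psi'\|_2+\|u\|_{H^s}\big)^2 .$$

We compare $S_\kappa$ with the integral of a nonnegative density. With $g$ as in (2.3), put
$$k=\sqrt{\kappa^2+1},\qquad\theta=k-\kappa=i\zeta(i\kappa),\qquad p=\frac{2\kappa g}{1-|g|^2},\qquad y=\frac{2\kappa|g|^2}{1-|g|^2},$$
$$e_\kappa=|q-p|^2+(y-\theta)^2,\qquad K_\kappa(q)=\int e_\kappa\,dx .$$
As $\kappa\to\infty$, we have $y,\theta=O(1/\kappa)$, and $p\to q$ boundedly almost everywhere. From (2.3) and $\theta^2+2\kappa\theta=1$,
$$g'=(p-q)-\overline{(p-q)}\,g^2,\qquad|p|^2-1=(y-\theta)(y+\theta+2\kappa). \tag{4.2}$$
Equation (2.3) also gives
$$(\log(1-|g|^2))'=2\operatorname{Re}(\bar qg)-2y,\qquad y'=2|p|^2-2\operatorname{Re}(\bar qp).$$
Since $|p|^2=y^2+2\kappa y$, the second identity yields $e_\kappa=|q|^2-1+y'-2k(y-\theta)$. The first then gives
$$e_\kappa=|q|^2-1-2k\big(\operatorname{Re}(\bar qg)-\theta\big)+\big(y+k\log(1-|g|^2)\big)'. \tag{4.3}$$

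Fix $x_1<x_2$ and unimodular constants $c_1,c_2$. Let $q_1$ equal $q$ to the left of $x_1$ and $c_1$ to the right. Let $q_2$ equal $c_2$ to the left of $x_2$ and $q$ to the right. Both lie in $\mathcal B$ by (W2). With principal logarithms, define
$$h_0=\log\big(1-f_+(x_1)f_-(x_1)\big)+\log(1-\zeta^2)-\log\big(1-c_1\zeta f_-(x_1)\big)-\log\big(1-\bar c_2\zeta f_+(x_2)\big),$$
$$\mathcal R_\kappa=\big[y+k\log(1-|g|^2)\big]_{x_1}^{x_2}+2k\operatorname{Re}h_0(i\kappa).$$

**Lemma 4.2.** *For $q\in\mathcal B$,*
$$S_\kappa(q)=S_\kappa(q_1)+S_\kappa(q_2)+\int_{x_1}^{x_2}e_\kappa\,dx-\mathcal R_\kappa .$$

*Proof.* Let $h=h_0+i\int_{x_1}^{x_2}(\bar qf_+-\zeta)\,dx$. This function is holomorphic on $\mathbb C_+$ with bounded imaginary part, so $h/(\lambda+i)$ belongs to the Hardy space $H^2(\mathbb C_+)$.

For real $\lambda$, (2.2) gives $(1-|f_+|^2)'=-2\operatorname{Im}(\bar qf_+)(1-|f_+|^2)$. For $|\lambda|>1$ the number $\zeta$ is real, and (2.4) yields
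$$(1-r[q]^2)\,e^{2\operatorname{Re}h}=(1-r[q_1]^2)(1-r[q_2]^2).$$

For $|\lambda|<1$ we have $|f_\pm|=|\zeta|=1$ and $f_+'/f_+=2i\operatorname{Re}(\bar qf_+-\zeta)$. Since $(1-\omega)/(1-\bar\omega)=-\omega$ for $|\omega|=1$, it follows that $e^{2i\operatorname{Im}h}=c_2/c_1$. So $\operatorname{Im}h$ is a step function on $(-1,1)$. By (W2), each eigenvalue of $L_q$ contributes a jump $-\pi$, and each eigenvalue of $L_{q_1}$ or $L_{q_2}$ contributes a jump $+\pi$.

Together these statements give, for some real constant $C$,
$$wN_q=wN_{q_1}+wN_{q_2}+\frac2\pi\operatorname{Re}(\lambda zh)+C\lambda\sqrt{1-\lambda^2}\,\mathbf 1_{(-1,1)} .$$
Integrate against $(\lambda^2+\kappa^2)^{-1}-(\lambda^2+\tau^2)^{-1}$, where $\tau>\kappa$. The last term is odd and drops out. By Cauchy's formula in $H^2(\mathbb C_+)$, the third term gives
$$-2k\operatorname{Re}h(i\kappa)+2\sqrt{\tau^2+1}\operatorname{Re}h(i\tau).$$
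By (4.3), this equals $\big(\int_{x_1}^{x_2}e_\kappa-\mathcal R_\kappa\big)-\big(\int_{x_1}^{x_2}e_\tau-\mathcal R_\tau\big)$. As $\tau\to\infty$, we have $\mathcal R_\tau=O(1/\tau)$, and $e_\tau\to0$ boundedly almost everywhere. Monotone convergence finishes the proof. ∎

*Proof of Proposition 4.1.* Let $M\ge\max(1,\|q\|_\infty)$, $\kappa\ge2M$, and $\epsilon=M/\kappa$, so that $|g|\le\epsilon\le1/2$. For fixed $\kappa$, the term $\mathcal R_\kappa$ is bounded uniformly in $x_j$ and $c_j$. It tends to zero along any sequence for which $g(x_j)-c_j\theta\to0$, $j=1,2$.

*Step 1: $E\le S$ on $\mathcal B$.* Assume $S(q)<\infty$. Lemma 4.2 gives $K_\kappa<\infty$, so $y-\theta\in L^2$. Hence $|g(x_j)|\to\theta$ along suitable sequences $x_1\to-\infty$, $x_2\to\infty$. Taking $c_j=g(x_j)/|g(x_j)|$, we obtain $K_\kappa\le S_\kappa$. By (4.2), as $\kappa\to\infty$,
$$\tfrac12\|2\kappa g'\|_2^2+\tfrac12\||p|^2-1\|_2^2\le(1+o(1))\,2\kappa^2K_\kappa\le(1+o(1))S(q).$$
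Both $2\kappa g$ and $p$ tend to $q$ boundedly almost everywhere. Weak lower semicontinuity gives $E(q)\le S(q)$.

*Step 2: compactly supported $\psi'$ and $u$.* Let $c_1,c_2$ be the values of $q$ near $-\infty,+\infty$. On the far right, $g=c_2\theta$. On the far left, $\Psi^+$ is a combination of $e^{izx}(c_1\zeta,1)$ and $e^{-izx}(c_1,\zeta)$. The first coefficient is nonzero because $|f_+|<1$. So $g\to c_1\theta$ exponentially at $-\infty$, and $g'\in L^2$. For distant $x_j$ the potentials $q_j$ are constant, so $S_\kappa(q_j)=0$. Lemma 4.2 now gives $S_\kappa=K_\kappa$.

Write $\Delta_tF=F(\cdot+t)-F$. By (2.3),
$$g'=\int_0^\infty2\kappa e^{-2\kappa t}\Delta_t(q-\bar qg^2)\,dt.$$
Moreover $\|\Delta_t(q-\bar qg^2)\|_2\le(1+\epsilon^2)\|\Delta_tq\|_2+2M\epsilon t\|g'\|_2$. Hence
$$\|g'\|_2\le\frac{1+\epsilon^2}{1-\epsilon^2}\int_0^\infty2\kappa e^{-2\kappa t}\|\Delta_tq\|_2\,dt .$$
By (4.2),
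$$K_\kappa\le\frac{\|g'\|_2^2}{(1-\epsilon^2)^2}+\frac{\big(\||q|^2-1\|_2+CM\|g'\|_2\big)^2}{4\kappa^2}.$$
The bounds $\|\Delta_tq\|_2\le Mt\|\psi'\|_2+2t^s\|u\|_{H^s}$ and $\||q|^2-1\|_2\le2M\|u\|_2$ give (b). If $s=1$, use instead $\|\Delta_tq\|_2\le t\|q'\|_2$ and let $\kappa\to\infty$. This gives $S(q)\le E(q)$.

*Step 3: general $q\in\mathcal X^s$.* Cut off $\psi'$ and $u$ to obtain $q_n\to q$ in $\mathcal X^s$, with the same $M$. If $s=1$, then $E(q_n)\to E(q)$. It therefore suffices to prove $S_\kappa(q)\le\liminf S_\kappa(q_n)$.

By strong resolvent convergence, each eigenvalue of $L_q$ in $(-1,1)$ is a limit of eigenvalues of $L_{q_n}$. The contribution of an eigenvalue to $S_\kappa$ is a nonnegative continuous function of it. This handles $(-1,1)$.

On a compact subset of $\{|\lambda|>1\}$, write
$$\pi N_q=2\operatorname{Re}\log(1-f_+f_-)-\log(1-|f_+|^2)-\log(1-|f_-|^2).$$
The functions $f_\pm[q_n]$ and $\log(1-f_+f_-)[q_n]$ have uniformly bounded imaginary parts and converge pointwise in $\mathbb C_+$, by (W1). Their boundary values therefore converge weakly in $L^2_{\rm loc}$. The integral of the first term converges, and those of the other two are lower semicontinuous by convexity. Since the integrands $N_{q_n}$ are nonnegative, we may exhaust $\{|\lambda|>1\}$. ∎

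## 5. Properties of $\Gamma$

**Proposition 5.1.** *For $s>1/2$, $\Lambda$ and $\ell$ are finite and continuous on $\mathcal X^s$.*

*Proof.* We may assume $s\le1$. Let $q_n=e^{i\psi_n}(1+u_n)\to q_\infty$. After the conjugations (2.1), the operators differ by bounded operators of norm tending to zero. So the spectra converge in the Hausdorff metric, and $\ell(q_n)\to\ell(q_\infty)$.

Since $\beta^2\le-\log(1-r^2)$, Proposition 4.1(b) gives $\int_{\kappa\le|\lambda|\le2\kappa}\beta^2\le C\kappa^{-2s}$ for large $\kappa$, uniformly in $n$. Cauchy–Schwarz and dyadic summation give
$$\int_{|\lambda|\ge\kappa}\beta\le C\kappa^{1/2-s}.$$
Thus $\Lambda<\infty$. It remains to show that $r[q_n]\to r[q_\infty]$ in $L^2(J)$ for compact $J\subset\{|\lambda|>1\}$. Note that $|f_\pm|<1$ almost everywhere on $J$, because $S_\kappa<\infty$.

Let $\eta$ be a translate of a fixed smooth cutoff, equal to $0$ on $(-\infty,X-1]$ and to $1$ on $[X,\infty)$. Put $\hat q_n=e^{i\hat\psi_n}(1+\eta u_n)$, where $\hat\psi_n'=\eta\psi_n'$ and $\hat\psi_n(X)=\psi_n(X)$. Given $\varepsilon>0$, Proposition 4.1(b) provides $X$ such that $\|r[\hat q_n]\|_{L^2(J)}\le\varepsilon$ for all $n\le\infty$.

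For $\lambda\in J$, let $\alpha_n(\lambda)$ be the image of $\overline{f_-[\hat q_n](X,\lambda)}$ under the transfer matrix of $q_n$ from $X$ to $0$. Since $\hat q_n=q_n$ on $[X,\infty)$,
$$\mathsf d\big(f_+[q_n](0),\alpha_n\big)=r[\hat q_n].$$
Also, $\alpha_n$ is the image of $\hat q_n(X-1)\zeta$ under transfer matrices over bounded intervals. So $\alpha_n\to\alpha_\infty$ pointwise, within the open disc. The triangle inequality gives
$$\limsup_n\big\|\mathsf d\big(f_+[q_n](0),f_+[q_\infty](0)\big)\big\|_{L^2(J)}\le2\varepsilon .$$
This upper limit is therefore zero, and the same holds for $f_-$. The triangle inequality in (2.4) finishes the proof. ∎

**Lemma 5.2.** *If $E(q)<\infty$, then $E(q)\ge b(\Lambda)+\frac43\sum_j(1-\lambda_j^2)^{3/2}$.*

*Proof.* For $c\ge0$, the function $\beta\mapsto-w\log\cos\beta-c\beta$ is minimal at $\beta=\arctan(c/w)$. Put
$$I(c)=\frac1\pi\int_{|\lambda|>1}\arctan\frac cw,\qquad\mathcal E(c)=\frac2\pi\int_{|\lambda|>1}w\log\Big(1+\frac{c^2}{w^2}\Big).$$
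Then
$$I'(c)=\frac2\pi\int_0^\infty\frac{z^2\,dz}{z^4+z^2+c^2}=\frac1{\sqrt{1+2c}},\qquad\mathcal E'(c)=4cI'(c).$$
So $I(c)=\sqrt{1+2c}-1$ and $\mathcal E(c)=b(\sqrt{1+2c})$. Choose $c$ with $I(c)=\Lambda-1$. By the pointwise minimality, the integral term in (4.1) is at least $\mathcal E(c)=b(\Lambda)$. ∎

**Proof of Theorem A(3).** By (4.1), $0$ is not an eigenvalue. Let $(-\alpha_1,\alpha_2)$ be the gap containing $0$, and put $\delta=\alpha_1+\alpha_2-\Lambda$. Then $\delta\le\Gamma\le1$. By Lemma 5.2,
$$E\ge\mathcal D(\Lambda,\alpha_1,\alpha_2):=b(\Lambda)+\frac43\sum_{j=1}^2(1-\alpha_j^2)^{3/2}.$$
Apply $\nu^3\ge\frac32\sigma\nu^2-\frac12\sigma^3$ with $\nu=(1-\alpha_j^2)^{1/2}$ and $\sigma=\Lambda-\alpha_j\ge0$. For all $\Lambda\ge1$ and $\alpha_j\in[0,1]$ this gives
$$\mathcal D\ge b(\Lambda)+\sum_j\Big(2(\Lambda-\alpha_j)(1-\alpha_j^2)-\frac23(\Lambda-\alpha_j)^3\Big)=b(\delta)+2\delta(\alpha_1-\alpha_2)^2 .$$

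Suppose $\delta\le0$. Move $(\Lambda,\alpha_1,\alpha_2)$ linearly towards $(1,1,1)$ until $\delta=0$. This does not increase $\mathcal D$, so $E\ge b(0)=4/3$, a contradiction. Hence $\delta>0$ and $E\ge b(\delta)\ge b(\Gamma)$. ∎

**Proof of Theorem B.** By (2.1), $L_q$ is unitarily equivalent to $L_{\sqrt\rho}-v/2$. For real $\lambda$ and $\Psi\in H^1$, integration by parts gives
$$\operatorname{Re}\big\langle(L_{\sqrt\rho}-v/2-\lambda)\Psi,(\Psi_2,\Psi_1)\big\rangle\ge\int\big(\sqrt\rho-|\lambda+v/2|\big)|\Psi|^2 .$$
So there is no spectrum in $(-\operatorname{ess\,inf}R_+,\operatorname{ess\,inf}R_-)$, and $\ell\ge\ell_0$. Under the hypotheses of part 1, $b(\Lambda)\le E<b(\ell_0)$, so $\Lambda<\ell_0\le\ell$.

For part 2, let $J=[-\max R_+,\max R_-]\supset[-1,1]$. It suffices to prove, for each $d>0$ and all small $\varepsilon$, that
$$r(\lambda)\le C_d\,\varepsilon\lambda^{-2}\qquad\text{when }\operatorname{dist}(\lambda,J)\ge d. \tag{5.1}$$
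Indeed, (5.1) implies $\limsup_{\varepsilon\to0}\Lambda\le|J|/2$.

For such $\lambda$ we have $|\lambda+v/2|\ge\sqrt\rho+d$ everywhere. Let $\phi$ be the phase of the rescaled potential. Both $e^{-i\phi}f_+$ and $e^{-i\phi}\bar f_-$ solve
$$f'=i\Phi(\varepsilon x,f),\qquad\Phi(\xi,f)=\sqrt{\rho(\xi)}\,(1+f^2)-(2\lambda+v(\xi))f .$$
Let $f_0(\xi)\in(-1,1)$ be the root of $\Phi(\xi,\cdot)$. With constants depending on $d$, we have $|f_0|\le1-c$ and $|\Phi_f(\xi,f_0)|\ge c|\lambda|$, and the derivatives of $f_0$ are $O(1/|\lambda|)$. Put
$$f_1=\frac{f_0'}{i\Phi_f(\xi,f_0)},\qquad\tilde f(x)=(f_0+\varepsilon f_1)(\varepsilon x).$$
Then
$$\tilde f'-i\Phi(\varepsilon x,\tilde f)=\varepsilon^2(f_1'-i\sqrt\rho f_1^2)(\varepsilon x)=O(\varepsilon^2\lambda^{-2}).$$
This error is supported in an interval of length $O(1/\varepsilon)$.

On the far right, $\tilde f=\zeta=e^{-i\phi}f_+$. On the far left, $\tilde f=\zeta=e^{-i\phi}\bar f_-$. The exact flow preserves the hyperbolic metric, and $\tilde f$ stays in a fixed compact subset of the disc. So the hyperbolic distance from $\tilde f$ to $e^{-i\phi}f_+$ is at most a constant times the integral of the absolute value of the error. Evaluating on the far left gives (5.1). ∎

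## 6. The Cauchy problem

We now prove parts 1 and 2 of Theorem A.

**Step 1: local theory and smoothing for (GP).** Let $q_0=e^{i\psi}(1+u_0)\in\mathcal X^s$. Write $Q=e^{i\psi}$ and $q=Q+U$. Then (GP) becomes
$$iU_t+U_{xx}=\mathcal N:=-Q''+2\big(2\operatorname{Re}(\bar QU)+|U|^2\big)(Q+U).$$
The map $U\mapsto\mathcal N$ is Lipschitz on bounded subsets of $H^s$, and $\mathcal N$ is jointly continuous in $(\psi,U)$. The contraction principle gives a maximal solution $U\in C(I;H^s)$, depending continuously on $q_0$.

The tame product estimate gives $\|\mathcal N\|_{H^s}\le C(s,\psi,\|U\|_\infty)(1+\|U\|_{H^s})$. Hence the solution continues, and retains any higher regularity, as long as it stays bounded.

We use the Kato smoothing estimate [KPV]
$$\sup_x\|\partial_xe^{it\partial_x^2}\varphi\|_{L^2_t}\le C\|\varphi\|_{H^{1/2}}.$$
With Duhamel's formula it gives, for compact intervals $0\in J\subset I$,
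$$\|U_x\|_{L^\infty_xL^2_t(J)}\le C\big(\|U(0)\|_{H^s}+\|\mathcal N\|_{L^1(J;H^s)}\big). \tag{6.1}$$
The same estimate holds for differences of solutions. In particular, $q_x\in L^2_{\rm loc}$.

**Step 2: conservation.** For $U(0)\in H^\infty$, (GP) is the compatibility condition of $\Psi_x=\mathcal U\Psi$ and $\Psi_t=\mathcal V\Psi$, where
$$\mathcal V=2\lambda\,\mathcal U-\begin{pmatrix}i(|q|^2-1)&q_x\\ \bar q_x&-i(|q|^2-1)\end{pmatrix}.$$
Since $\mathcal V$ is bounded on $J\times\mathbb R$, the time evolution preserves the solutions in $L^2(\mathbb R_\pm)$. So at $x=0$ the pair $(f_+,1/f_-)$ evolves by the Möbius action of the matrix $T(t,\lambda)$ defined by
$$T_t=\mathcal V(t,0,\lambda)T,\qquad T(0,\lambda)=\mathrm{Id}.$$
This matrix is entire in $\lambda$ and lies in $SU(1,1)$ for real $\lambda$.

For general data, approximate $U(0)$ in $H^s$ by elements of $H^\infty$. By (6.1) for differences, the matrices $\mathcal V_n(\cdot,0,\lambda)$ converge in $L^2(J)$, locally uniformly in $\lambda$. So the $T_n$ converge locally uniformly, and (W1) passes the Möbius relation to the limit. By (W3), the spectrum and $r$ are conserved. Propositions 3.1 and 5.1 now give
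$$\Gamma(q_0)\le|q(t,x)|\le\Lambda(q_0). \tag{6.2}$$
In particular, $I=\mathbb R$.

**Step 3: existence for (hGP).** We use the following chain rule. Suppose that $V$ is continuous, $V_t=A_x+B$, $V_x,A\in L^2_{\rm loc}$, and $B\in L^1_{\rm loc}$. If $\Phi$ is holomorphic near the range of $V$, then
$$\Phi(V)_t=(\Phi'(V)A)_x-\Phi''(V)V_xA+\Phi'(V)B. \tag{6.3}$$
To prove it, mollify $V,A,B$ in $(t,x)$. The identity holds for the mollified functions, and every term converges in distributions.

Let $q_0$ be the lift of $(\rho_0,v_0)$. Let $I_*\ni0$ be the maximal interval on which $q(t)$ has no zero. It is open, and $\inf_x|q|\to0$ at any finite endpoint. On $I_*\times\mathbb R$, let $W=a+i\phi$ be a continuous logarithm of $q$. By (6.3), applied locally, (GP) is equivalent to $W_t=i(W_{xx}+W_x^2-2(\rho-1))$, that is, to
$$a_t=-v_x-2a_xv,\qquad\phi_t=F:=a_{xx}+a_x^2-v^2-2(\rho-1). \tag{6.4}$$
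By (6.3) again, the first equation is equivalent to $\rho_t+2(\rho v)_x=0$. The $x$-derivative of the second is the equation for $v$.

So the Madelung transform of $q$ is a solution on $I_*$. Continuous dependence follows from Step 1 and the continuity of the two maps in Section 2.

**Step 4: uniqueness.** Let $(\rho,v)$ be any solution on an interval $I'\ni0$ with the same datum. Fix a real $\chi\in C_c^\infty$ with $\int\chi=1$. Let $\phi_0(t,\cdot)$ be the primitive of $v(t)$ with $\int\phi_0\chi=0$. It is jointly continuous, since $s>1/2$.

Define $F$ as in (6.4). The equation $v_t=F_x$ gives $\partial_t\phi_0=F-\langle F,\chi\rangle$, where $\langle F,\chi\rangle\in L^1_{\rm loc}(I')$. So $\phi=\phi_0+\int_0^t\langle F,\chi\rangle+\text{const}$ satisfies (6.4). By (6.3), $\tilde q=\sqrt\rho e^{i\phi}$ solves (GP). Choose the constant so that $\tilde q(0)=q_0$.

On a compact time interval, the difference $V=\tilde q-q$ satisfies $iV_t+V_{xx}=G$, with $|G|\le C|V|$, $G\in L^\infty_tL^2$ and $V_x\in L^\infty_tH^{-1}$. Thus $V_t\in L^\infty_tH^{-2}$, and $V(0)=0$ gives $V\in L^\infty_tH^{-2}$. Combined with the bound on $V_x$, this gives $V\in L^\infty_tL^2$. Duhamel's formula and Grönwall's inequality yield $V=0$. Hence $I'\subset I_*$ and the two solutions agree. This proves part 1.

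**Step 5: global solutions.** The set $\mathcal G^s$ is open by Proposition 5.1. If $\Gamma>0$, then (6.2) gives $I_*=\mathbb R$ and the density bounds.

For boundedness in $\mathcal Y^s$ we use two published results. Put $E^s(q)=\frac12\|q_x\|_{H^{s-1}}^2+\frac12\||q|^2-1\|_{H^{s-1}}^2$. Koch and Liao prove $\sup_tE^s(q(t))<\infty$ for their solutions ([KL]; see [W, Theorem 1.1]). Our solution lies in their uniqueness class because $q-q_0\in C(\mathbb R;H^s)$. By [W, Theorems 1.1 and 1.6(i)], bounds $E^s(q)\le C$ and $|q|\ge\delta>0$ imply a bound for $(\rho,v)$ in $\mathcal Y^s$. This proves part 2. ∎

## 7. Optimality

### Proof of Theorem C(1)

Proposition 3.1 gives $\Gamma\le|\tilde q(0)|\le\Lambda$. We construct isospectral potentials approaching $\Gamma_+=\max(\Gamma,0)$ and $\Lambda$.

We use the theorem of Sylvester–Winebrenner and Denisov [D], in the form of [BG, Theorem 1.1]:

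> Every holomorphic $f:\mathbb C_+\to\{|w|<1\}$ with $\log(1-|f|^2)\in L^1(\mathbb R)$ equals $f_+(0,\cdot)$ for some potential in $L^2(\mathbb R_+)$.

The normalization in [BG] differs from ours by a constant change of basis.

*Parameters.* Let $\Sigma$ be the set of eigenvalues of $L_q$ in $(-1,1)$, and assume first that $\Sigma\ne\emptyset$. Let $J_n$ be the components of $(-1,1)\setminus\Sigma$, with lengths $\ell_n$ and midpoints $o_n$. Choose $\mu_n\in J_n$, with $\mu_n=o_n$ for all but finitely many $n$. On $J_n$, put $\gamma=-\pi/2$ to the left of $\mu_n$ and $\gamma=\pi/2$ to the right.

For $R>1$, put $\gamma=\beta$ on $1<|\lambda|<R$ and $\gamma=-\beta$ on $|\lambda|>R$. In place of $R$ we use the parameter
$$\nu=\frac1\pi\int_{|\lambda|>1}\gamma\in(1-\Lambda,\Lambda-1),$$
with $\nu=0$ if $\Lambda=1$. It determines this part of $\gamma$ almost everywhere. The parameters $((\mu_n),\nu)$ form a convex set.

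*Schur functions.* Define $H$ by (3.2). It has positive real part and extends meromorphically across $(-1,1)$, where it is purely imaginary. Its zeros there are the points of $\Sigma$, and its poles are the $\mu_n$. All are simple.

The Herglotz function $iH$ has masses $m_n>0$ at $\mu_n$, and $\sum m_n<\infty$. For signs $\sigma_n=\pm1$ put
$$P=-i\sum_n\frac{\sigma_nm_n}{\mu_n-\lambda},\qquad F_\pm=H\pm P,\qquad f_\pm=\frac{F_\pm-1}{F_\pm+1}.$$
The Herglotz representation gives $|\operatorname{Re}P|\le\operatorname{Re}H$, and $F_\pm(i\infty)=1$. So $|f_\pm|<1$ on $\mathbb C_+$. These functions have three further properties.

- On $|\lambda|>1$, $P$ is imaginary. So equality holds in (3.1), and $\mathsf d(f_+,\bar f_-)=r$.
- On $(-1,1)$, both $f_\pm$ are holomorphic and unimodular. The function $1-f_+f_-=4H/((F_++1)(F_-+1))$ vanishes exactly on $\Sigma$, because exactly one of $F_\pm$ has a pole at each $\mu_n$.
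- $f_\pm\in L^2(\mathbb R)$, since $\log H\in L^2(\mathbb R)$, $P=O(1/\lambda)$ at infinity, and $|f_\pm|\le\min(1,|F_\pm-1|)$.

*The potential.* For $0<\tau<1$, apply the quoted theorem on both half-lines. It gives $q_\tau\in L^2(\mathbb R)$ with Schur functions $\tau f_\pm$ at $x=0$. By the Schwarz–Pick lemma, $r[q_\tau]\le r$. So $|q_\tau|\le\Lambda$ almost everywhere, by Proposition 3.1.

By (W1), a weak-$*$ limit point $\tilde q$ as $\tau\to1$ has Schur functions $f_\pm$. By (W2), it lies in $\mathcal B$ and has eigenvalue set $\Sigma$. Proposition 4.1(a) gives $E(\tilde q)=E(q)$. So $\tilde q$ is a finite-energy potential isospectral to $q$. Its value at the origin is $\lim_{\lambda\to i\infty}2\lambda f_+$, that is,
$$\tilde q(0)=X+iY_\sigma,\qquad X=\sum_n(\mu_n-o_n)-\nu,\qquad Y_\sigma=\sum_n\sigma_nm_n .$$
Since $\sup X=\Lambda$, the statement about the supremum follows.

*The infimum.* Fix $\varepsilon>0$, and let $Z$ be the convex set of parameters with $|X|<\Gamma_++\varepsilon$.

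Each $Y_\sigma$ is continuous along segments in $Z$. Indeed, only finitely many $\mu_n$ move, each within a compact part of $J_n$, and varying $\nu$ changes $\gamma$ continuously in $L^1$ on a set at positive distance from $[-1,1]$. By (3.2), the $m_n$ vary continuously and are bounded by a fixed multiple of their initial values.

For each $n$, the set $Z$ contains a point with $m_n<\varepsilon$. To see this, let $e\in\Sigma$ be an endpoint of $J_n$. The terms of $X$ other than $\mu_n-o_n$ can sum to any number of modulus less than $\Lambda-\ell_n/2$. Since $\ell_n-\Lambda\le\Gamma_+$, we can fix them so that $|X|<\Gamma_++\varepsilon$ for all $\mu_n$ near $e$. Now
$$H=\frac{\lambda-e}{\lambda-\mu_n}\tilde H,$$
where $\tilde H$ is independent of $\mu_n$ and holomorphic near $e$. So $m_n\to0$ as $\mu_n\to e$.

Suppose that $|Y_\sigma|\ge\varepsilon$ on $Z$ for every $\sigma$. Then each $Y_\sigma$ has constant sign on $Z$. Flipping one $\sigma_n$ does not change this sign, as one sees at a point with $m_n<\varepsilon$. Since $\sum m_n<\infty$, flipping all the $\sigma_n$ does not change it either. This contradicts $Y_{-\sigma}=-Y_\sigma$. Hence $|\tilde q(0)|<\Gamma_++2\varepsilon$ for some choice of parameters and signs.

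Finally, if $\Sigma=\emptyset$, run the same construction with $\gamma=\pi/2$ on $(-1,1)$ and $P=0$. Then $\tilde q(0)=-1-\nu$ and $\Gamma=2-\Lambda$, and both assertions follow. ∎

### Proof of Theorem C(2)

Choose $\eta$ with $\hat\eta\in C_c^\infty((1,2))$ and $\eta(0)=1$. Put
$$u_n(x)=-\frac1n\sum_{j=n+1}^{2n}\eta(2^jx).$$
Then $u_n(0)=-1$, $\|\hat u_n\|_1\le C$, $\|u_n\|_{H^{1/2}}\le Cn^{-1/2}$, and $\|u_n\|_1\le C2^{-n}$.

Let $1+U$ be the smooth solution of (GP) with $U(0)=u_n$. Since $\|\hat U\|_1$ is an algebra norm preserved by the linear flow, there is $T_0>0$, independent of $n$, such that $\|\hat U(t)\|_1\le C$ for $|t|\le T_0$. The product estimate in $H^{1/2}\cap L^\infty$ and Grönwall's inequality then give $\|U(t)\|_{H^{1/2}}\le Cn^{-1/2}$. Duhamel's formula and the dispersive estimate give
$$\|U(-t_0)\|_\infty\le C2^{-n}t_0^{-1/2}+Ct_0,\qquad0<t_0\le T_0 .$$

Choose $t_0<\varepsilon$ small, and then $n$ large. The function $q_0=1+U(-t_0)$ is zero-free, and both $|q_0|^2-1$ and $\log q_0$ are as small as we like in $H^{1/2}\cap L^\infty$. Its Madelung transform is the required datum, because the solution of (GP) starting from $q_0$ vanishes at $(t_0,0)$. ∎

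## References

[AMZ] P. Antonelli, P. Marcati, H. Zheng, *Genuine hydrodynamic analysis to the 1-D QHD system: existence, dispersion and stability*, Comm. Math. Phys. 383 (2021).

[BDS] F. Béthuel, R. Danchin, D. Smets, *On the linear wave regime of the Gross–Pitaevskii equation*, arXiv:0809.3512.

[BG] R. Bessonov, P. Gubkin, *Direct and inverse spectral continuity for Dirac operators*, arXiv:2505.00485.

[BGS] F. Béthuel, P. Gravejat, D. Smets, *Stability in the energy space for chains of solitons of the one-dimensional Gross–Pitaevskii equation*, arXiv:1206.2221.

[BT] M. Bertola, A. Tovbis, *Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation*, arXiv:1601.00875, Section 6.

[CG] S. Clark, F. Gesztesy, *Weyl–Titchmarsh M-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators*, Trans. Amer. Math. Soc. 354 (2002).

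[D] S. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle and Krein systems*, Int. Math. Res. Surv. (2006).

[FT] L. Faddeev, L. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

[GHS] F. Gesztesy, H. Holden, B. Simon, *Absolute summability of the trace relation for certain Schrödinger operators*, Comm. Math. Phys. 168 (1995).

[GS] F. Gesztesy, B. Simon, *The xi function*, Acta Math. 176 (1996).

[HSW] L. E. Hientzsch, R. Scandone, R. Wegner, *Boundedness and continuity of phase-corrected gradients on Sobolev spaces*, arXiv:2610.35584.

[KL] H. Koch, X. Liao, *Conserved energies for the one dimensional Gross–Pitaevskii equation*, Adv. Math. 377 (2021), 107467; *low regularity case*, Adv. Math. 420 (2023), 108996.

[KPV] C. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991).

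[KS] R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003).

[LX] J. Liu, X. Xu, *Partial mass dynamics of the defocussing nonlinear Schrödinger equation*, arXiv:2407.14223.

[M] H. Mohamad, *Hydrodynamical form for the one-dimensional Gross–Pitaevskii equation*, Electron. J. Differential Equations 2014, No. 141.

[R1] C. Remling, *Generalized reflection coefficients*, arXiv:1406.1481.

[R2] C. Remling, *Reflectionless Dirac operators and matrix valued Krein functions*, arXiv:2412.01599.

[W] R. Wegner, *Global-in-time well-posedness of the one-dimensional hydrodynamic Gross–Pitaevskii equations without vacuum*, Z. Angew. Math. Phys. 74 (2023), 194; arXiv:2303.04606.

[We] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Math. 1258, Springer, 1987.
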